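# Gravitational Raman Scattering in Every Dimension $D\ge5$: Amplitudes and Love Numbers to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the low-frequency scattering of a massless scalar off the Schwarzschild–Tangherlini black hole (STBH) in every dimension $D\ge5$. The partial-wave amplitude is given to all post-Minkowskian (PM) orders by two limits of a single array of rational functions, and we prove that the resulting series converges. We then match it to the worldline effective field theory (EFT) at all loop orders. The bare Love numbers are the response coefficients of the black hole in non-integer dimension, and their renormalization is algebraic. In five dimensions, where the matching had reached $\mathcal O(G^2)$, we obtain the $\overline{\rm MS}$ Love numbers through second order in frequency for every multipole $\ell$, that is, through $\mathcal O(G^{\ell+2})$. For $D\ge6$ we show that whenever a static Love number vanishes, the dynamical one is nonzero and does not run.

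---

*Introduction*— In the worldline EFT, the tidal response of a compact body is encoded in Wilson coefficients called Love numbers [2]. For the STBH, the static response is known in all dimensions. It vanishes when $\ell/(D-3)$ is an integer and runs when it is a half-integer [3,4]. The frequency-dependent response can be fixed gauge invariantly by matching the Raman amplitude of the EFT to black hole perturbation theory [5–7].

In four dimensions this program is well advanced. Born-series methods reach $\mathcal O(G^7)$ and can be iterated further [8,9], and the gravitational dynamical Love numbers have been matched [10]. All-order results exist for the scheme-independent part of the response [11] and for its running [12].

Less is known in higher dimensions. Akhtar, Bautista, Iossa and Zhou [1] expressed the $D=5$ amplitude through the Nekrasov–Shatashvili function of the reduced confluent Heun equation, and matched the $\ell=0,1$ Love numbers at $\mathcal O(G^2)$. Ref. [13] added photons in $D=5$ and gravitons in $D=7$ at the same order. Ref. [14] solved the $D=5$ equation by a Mano–Suzuki–Takasugi expansion. For $D\ge6$ the leading absorption is known [15], but the radial equation has extra singular points and the Heun formulae do not apply. To our knowledge there is no all-order amplitude for $D\ge6$, and no dynamical matching beyond one loop for any $D\ge5$.

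This Letter provides:

- A formula for the partial-wave amplitude in every $D\ge5$, to all PM orders, with a proof of convergence.
- The EFT matching for every $\ell$, to all orders in $G$ and in frequency, without loop integrals.
- Closed forms for the $D=5$ Love numbers through $\omega^2$ for every $\ell$. For $D\ge6$, we give the leading conservative Love number of every multipole whose static response vanishes.

We keep $\ell$ an integer and continue the black hole itself in $D$. The near and far zones then separate, as they do under continuation in $\ell$ [5,6], but the regulator is now the one used by the EFT. Kol and Smolkin [3] used this continuation in the static problem. Proofs are in the supplementary material.

*Scalar Perturbations of the STBH in $D$ Dimensions*— Let $n=D-3$ and

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{n+1}^2,\qquad f=1-x,\qquad x=(R/r)^n. \tag{1}$$

Put $\theta=r\partial_r$ and $y=(\omega r)^2$. A mode $e^{-i\omega t}Y_\ell\,\phi(r)$ obeys

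$$\Big[(\theta-\ell)(\theta+\ell+n)-x\,\theta^2+\frac{y}{1-x}\Big]\phi=0. \tag{2}$$

We write $\lambda=\ell+n/2$ and $\kappa=\omega R/n$. As in Ref. [1], we allow a semi-reflecting horizon:

$$\phi_H\to Af^{-i\kappa}+Bf^{i\kappa}\quad(r\to R),\qquad \phi_H\to\frac{B^{\rm inc}e^{-i\omega r}+B^{\rm ref}e^{i\omega r}}{r^{(n+1)/2}}\quad(r\to\infty). \tag{3}$$

We assume $A+B\neq0$ and set $\chi=(A-B)/(A+B)$, so that a black hole has $\chi=1$. The Raman amplitude is

$$S_\ell=\eta_\ell\,e^{2i\delta_\ell}=e^{i\pi(\lambda+1/2)}\,B^{\rm ref}/B^{\rm inc}. \tag{4}$$

For irrational $n$, Eq. (2) has two formal solutions free of logarithms,

$$\Phi_\nu=r^{\nu-n/2}\sum_{a,b\ge0}u_{ab}(\nu)\,x^ay^b,\qquad \nu=\pm\lambda. \tag{5}$$

With $p=2b-na$ and $u_{00}=1$, their coefficients are the rational functions of $n$ defined by

$$p\,(p+2\nu)\,u_{ab}=\big(\nu+p+\tfrac n2\big)^2u_{a-1,b}-\sum_{a'=0}^{a}u_{a',b-1}. \tag{6}$$

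Entries with a negative index vanish. The only undetermined entry is $u_{10}(\lambda)$ for $\ell=0$. We set it to zero, so that a constant field is uncorrected.

The horizon is encoded in the edge $a\to\infty$ of this array, and the radiation zone in the edge $b\to\infty$. Define $\mathcal N_\nu=A\,h_\nu(\kappa)+B\,h_\nu(-\kappa)$, where

$$h_\nu(\kappa)=\Gamma(1-i\kappa)\lim_{a\to\infty}a^{i\kappa}\sum_{b\ge0}(n\kappa)^{2b}\Big[a\,u_{ab}-i\kappa\sum_{a'\le a}u_{a'b}\Big] \tag{7}$$

and the limit is taken at each order in $\kappa$. Define also

$$\mathcal J_\nu(t)=\sum_{a\ge0}J_a(\nu)\,t^{na-\nu},\qquad J_a=\lim_{b\to\infty}(-4)^b\,\Gamma\big(1+\tfrac p2\big)\Gamma\big(1+\nu+\tfrac p2\big)\,u_{ab}. \tag{8}$$

Reading connection coefficients from late Frobenius coefficients is a known technique for Heun-type equations [16]. Here it is applied to both edges of a double series.

**Theorem 1.** *For every integer $D\ge5$ and every $\ell\ge0$, with $t_\pm=e^{\pm i\pi/2}\omega R/2$,*

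$$\boxed{\;S_\ell=\lim_{n\to D-3}\;e^{i\pi\lambda}\,\frac{\mathcal N_{-\lambda}\,\mathcal J_\lambda(t_+)-\mathcal N_{\lambda}\,\mathcal J_{-\lambda}(t_+)}{\mathcal N_{-\lambda}\,\mathcal J_\lambda(t_-)-\mathcal N_{\lambda}\,\mathcal J_{-\lambda}(t_-)}\;} \tag{9}$$

*in the following sense. In the numerator and in the denominator, group the finitely many terms that carry the same power of $\omega$ at $n=D-3$. Each group has a finite limit, equal to that power times a polynomial in $\ln\omega R$. Both resulting series converge for small $\omega R>0$, and Eq. (9) is then the exact amplitude.*

At first order in $G$, the sum in Eq. (8) can be done and gives

$$\delta_\ell^{(1)}=\frac{n+1}{n}\,\frac{\pi\,\Gamma(n-1)\,\ell!}{\Gamma(n/2)^2\,\Gamma(\ell+n)}\Big(\frac{\omega R}{2}\Big)^n. \tag{10}$$

The horizon enters $S_\ell$ only through the response function $\mathcal K=-\mathcal N_\lambda/\mathcal N_{-\lambda}$. Let $j=\ell/n$ and $s=2/n$. Let $P=P_j(2z-1)$ be the Legendre function and $H_j=\psi(j+1)+\gamma_E$ the harmonic number. In any dimension,

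$$\mathcal K=\Lambda\Big\{\frac{\tan\pi j}{2\pi}+i\chi\kappa+\kappa^2\big[\mathcal T+2(\chi^2-1)H_j\big]\Big\}+\mathcal O(\kappa^3), \tag{11}$$

$$\Lambda(j)=\frac{\Gamma(j+1)^4}{\Gamma(2j+1)\Gamma(2j+2)},\qquad \mathcal T(j,s)=2H_j+{\rm f.p.}\!\int_1^\infty\frac{z^{2+s}P^2-1}{z(z-1)}\,dz. \tag{12}$$

Here f.p. denotes the constant term in the expansion at large upper cutoff. The static term is that of Refs. [3,4]. As an example, the six-dimensional black hole monopole is

$$\frac{\ln S_0}{2i}=\frac{(\omega R)^3}{3}+\frac{i(\omega R)^4}{9}+\Big(\frac{\pi}{2\sqrt3}+\frac32\ln3-\frac{21}{10}\Big)\frac{(\omega R)^5}{27}+\dots \tag{13}$$

*EFT Matching to All Orders*— We regulate the EFT by setting $n=n_0-2\epsilon$, where $n_0=D-3$ is an integer. In the Keldysh basis the tidal action is

$$S_{\rm tidal}=\sum_\ell\frac{\tilde\mu^{2\epsilon}}{\ell!}\int d\tau\,\nabla_L\phi_-\,F_\ell(i\partial_\tau)\,\nabla_L\phi_+,\qquad F_\ell(\omega)=c_{\ell,0}+i\omega\,c_{\ell,1}+\omega^2c_{\ell,2}+\dots \tag{14}$$

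Here $\nabla_L$ is the symmetric traceless product of $\ell$ spatial derivatives. The coefficients $c_{\phi,1}$ and $c_{\omega^2\phi,0}$ of Ref. [1] are our $c_{1,0}$ and $c_{0,2}$. The $\overline{\rm MS}$ scheme of that paper is minimal subtraction with $\tilde\mu^2=\mu^2e^{-\gamma_E}/\pi$. The background is Eq. (1) with

$$R^n=\frac{8GM\,\tilde\mu^{2\epsilon}\,\Gamma(n/2+1)}{(n+1)\,\pi^{n/2}},\qquad r_s\equiv R|_{\epsilon=0}. \tag{15}$$

Our one input about the EFT is a result of Caron-Huot, Correia, Isabella and Solon, derived in generic dimension [8, Eqs. (16) and (18)]. The dimensionally regulated diagrams sum to the perturbative solution of Eq. (2) whose two free powers at the origin are in the ratio set by $F_\ell$. In our notation this solution is

$$\phi_{\rm EFT}=\Psi_1+F_\ell\,\Psi_2,\qquad \Psi=\big(\Phi_\lambda,\;\tilde\mu^{2\epsilon}v_\ell\,\Phi_{-\lambda}\big),\qquad v_\ell=\frac{2^{\ell-2}\,\Gamma(\lambda)}{\pi^{n/2+1}}. \tag{16}$$

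The EFT amplitude follows from Eq. (4), order by order in $G$. As in Ref. [8], we renormalize with a matrix acting on $\Psi$.

**Theorem 2.** *There is a unique $2\times2$ matrix $Z=\mathbb 1+(\text{pure poles in }\epsilon)$, a power series in $G$ and $\omega^2$, such that $\Psi Z$ is finite at $\epsilon=0$. Each of its orders follows from finitely many entries $u_{ab}$. Set*

$$\boxed{\;F_\ell=\frac{R^{2\lambda}\,\mathcal K}{\tilde\mu^{2\epsilon}\,v_\ell},\qquad \bar F_\ell=\lim_{\epsilon\to0}\frac{Z_{11}F_\ell-Z_{21}}{Z_{22}-Z_{12}F_\ell}\;} \tag{17}$$

*The limit exists at every order in $\omega$. For $D\ge5$ it is the unique $\overline{\rm MS}$ response for which the EFT amplitude equals $S_\ell$ to all orders.*

We now evaluate Eq. (17) in $D=5$. Define

$$\mathcal C_\ell=\frac{\pi^2\,\Gamma(\frac\ell2+1)^4}{2^{\ell-2}(\ell!)^2(\ell+1)!},\qquad \alpha_\ell=2H_{\ell/2}-H_\ell-H_{\ell+1},\qquad X=2\ln(\mu r_s)-\tfrac13+\alpha_\ell. \tag{18}$$

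The leading dissipative number is $\bar c_{\ell,1}=\frac12\chi\,\mathcal C_\ell\,r_s^{2\ell+3}$. For a black hole and **even** $\ell$,

$$\boxed{\;\bar c_{\ell,0}=0,\qquad \bar c_{\ell,2}=-\frac{\mathcal C_\ell\,r_s^{2\ell+4}}{4}\Big[X+\frac{H_\ell-\alpha_\ell+\frac{17}{12}}{\ell+1}+\frac{3}{4(\ell+1)^2}\Big]\;} \tag{19}$$

For **odd** $\ell$,

$$\boxed{\;\begin{aligned}\bar c_{\ell,0}&=-\frac{\mathcal C_\ell\,r_s^{2\ell+2}}{\pi^2}\Big[X+\frac{H_\ell-\frac43}{\ell}\Big],\\ \bar c_{\ell,2}&=\frac{\mathcal C_\ell\,r_s^{2\ell+4}}{4\pi^2}\Big[\frac{3X^2-2\tau_\ell X}{2(\ell+1)}+\frac{3X+Q_\ell}{(\ell+1)^2}+\psi''\big(\tfrac\ell2+1\big)\Big]\end{aligned}\;} \tag{20}$$

Here $\tau_\ell=8(\ell+1)(1+3^{-2}+5^{-2}+\dots+\ell^{-2})-1$, and $Q_\ell$ is the rational number in Eq. (C13). For a semi-reflecting horizon, add $\frac12(\chi^2-1)H_{\ell/2}\,\mathcal C_\ell\,r_s^{2\ell+4}$ to $\bar c_{\ell,2}$.

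The cases $\bar c_{0,2}$ and $\bar c_{1,0}$ reproduce the one-loop results of Ref. [1], including the finite parts. The next cases arise at two and three loops. With $L=\ln(\mu r_s/4)$,

$$\begin{aligned}\bar c_{1,2}&=\frac{\pi^2r_s^6}{64}\Big[3L^2-10L-\frac{187}{48}-14\zeta(3)\Big],\\ \bar c_{2,2}&=-\frac{\pi^2r_s^8}{48}\Big[\ln(\mu r_s)-\frac1{12}\Big],\qquad \bar c_{3,0}=-\frac{3\pi^2r_s^8}{8192}\Big[L+\frac58\Big].\end{aligned} \tag{21}$$

Eq. (19) also settles the on-shell question left open in Ref. [1]: the even static Love numbers vanish at every scale. This agrees with the static computations [3,4] and with symmetry arguments [17].

For $D\ge6$, the static Love number vanishes identically when $j=\ell/(D-3)$ is an integer. The leading conservative response of the black hole is then

$$\boxed{\;\bar c_{\ell,2}=-\frac{\Lambda(j)\,r_s^{2\ell+n+2}}{n^2\,v_\ell}\Big[\pi\cot\frac{2\pi}{n}+\int_0^1\frac{1-z^{1+2/n}}{1-z}\,P_j(2z-1)^2\,dz\Big]\;} \tag{22}$$

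Unlike its counterparts in $D=4,5$, it needs no subtraction and does not run. It is strictly positive for $D=6$ and strictly negative for every $D\ge7$.

*Discussion*— Eq. (9) gives the amplitude without using any Heun structure. Eq. (17) replaces multiloop matching by a Laurent expansion in the dimension. The far-zone function cancels between the two sides of the matching, which is why all multipoles can be treated at once.

The proof of Theorem 1 is unchanged if $x\theta^2$ in Eq. (2) becomes $x(\theta^2-m^2)$. One simply subtracts $m^2$ from the square in Eq. (6). This covers the master equations [4,18] for tensor-type gravitons ($m=0$), vector-type gravitons ($m=n+1$) and both photon polarizations ($m=1,n$). We have not treated scalar-type gravitons or the EFT matching for spinning fields. Convergence is proved only for small $\omega R$, and we have not determined its radius.

---

## Supplementary Material

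## A. Derivation of the amplitude formula

The conserved Wronskian of Eq. (2) is $W[\phi_1,\phi_2]=r^nf\,(\phi_1\theta\phi_2-\phi_2\theta\phi_1)$. For irrational $n$ the monomials $x^ay^b$ are distinct powers of $r$. Only the leading terms can then contribute to a constant, so $W[\Phi_{-\lambda},\Phi_\lambda]=2\lambda$.

We use two standard facts, both at fixed $r$.

1. The solution $\phi_H$ is holomorphic in $(\kappa,n)$ for $|\kappa|<1/2$, by its Frobenius series at the horizon.
2. The Jost solutions $\phi^{\rm ref,inc}\sim r^{-(n+1)/2}e^{\pm i\omega r}$ are holomorphic in $(R^n,n)$ for small $|R^n|$ and ${\rm Re}\,n>1$, where their Volterra equations have integrable kernels. They extend analytically to $\pm{\rm Im}\,\omega>0$.

The second fact is the reason for requiring $D\ge5$.

### 1. Near zone

Sum Eq. (5) over $a$ at fixed $b$. The functions $g_b=\sum_au_{ab}x^a$ solve a triangular chain of inhomogeneous hypergeometric equations, singular only at $x=0,1,\infty$. They therefore converge for $|x|<1$ and continue to $\mathbb C\setminus[1,\infty)$.

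Order by order in $\kappa$, $\Phi_\nu$ is a combination of the two horizon solutions. Since $y=(n\kappa)^2x^{-s}$, and every power of $x$ is $1+\mathcal O(f)$, both $R^{n/2-\nu}\Phi_\nu$ and $\sum_b(n\kappa)^{2b}g_b$ behave as

$$\beta_+f^{i\kappa}+\beta_-f^{-i\kappa}+\mathcal O(f\ln^kf), \tag{A1}$$

where $k$ depends on the order.

The transfer theorem [19] states that a function analytic on this cut plane and of size $\mathcal O(|f|^c|\ln f|^k)$ near $x=1$ has Taylor coefficients $\mathcal O(a^{-c-1}\ln^ka)$. Apply it to the remainder in Eq. (A1), and to the remainder divided by $f$. It follows that the remainder does not contribute to Eq. (7).

The coefficients of $f^{\pm i\kappa}$ behave as $a^{-1\mp i\kappa}/\Gamma(\mp i\kappa)$, and their partial sums as $a^{\mp i\kappa}/\Gamma(1\mp i\kappa)$. Hence $\beta_-$ cancels in Eq. (7), and $h_\nu=-2i\kappa\beta_+$. At the horizon $W[f^{i\kappa},f^{-i\kappa}]=-2i\kappa nR^n$, so $W[\Phi_\nu,\phi_H]=nR^{\nu+n/2}\mathcal N_\nu$. Therefore

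$$\phi_H=\frac{nR^{n/2}}{2\lambda}\big[R^{-\lambda}\mathcal N_{-\lambda}\Phi_\lambda-R^\lambda\mathcal N_\lambda\Phi_{-\lambda}\big]\;\propto\;\Phi_\lambda+R^{2\lambda}\mathcal K\,\Phi_{-\lambda}. \tag{A2}$$

### 2. Far zone

Now sum over $b$ at fixed $a$. Let $\gamma(p)=\Gamma(1+\frac p2)\Gamma(1+\nu+\frac p2)$ and $w_{ab}=(-4)^b\gamma(p)u_{ab}$. Then $w_{0b}=\Gamma(1+\nu)$, and for $a\ge1$ Eq. (6) becomes

$$w_{ab}-w_{a,b-1}=\gamma(p-2)\Big[\frac{(\nu+p+\frac n2)^2}{4\gamma(p+n)}\,w_{a-1,b}+\sum_{k=1}^a\frac{w_{a-k,b-1}}{\gamma(p-2+nk)}\Big]. \tag{A3}$$

Since $\gamma(p+c)/\gamma(p)\sim b^{\,c}$, induction on $a$ shows that the right side is $\mathcal O(b^{-{\rm Re}\,n})$. Thus $J_a$ exists and is an absolutely convergent nested sum. It also follows that $\sum_bu_{ab}y^b$ is entire.

Take $\omega=\pm i|\omega|$ and put $\varpi=|\omega|r$. The weights $(\varpi/2)^{2b}/\gamma(p)$ are eventually positive, so at large $\varpi$ we may replace $w_{ab}$ by its limit:

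$$\sum_bu_{ab}y^b=\sum_bw_{ab}\frac{(\varpi/2)^{2b}}{\gamma(p)}=\big(J_a+o(1)\big)\Big(\frac\varpi2\Big)^{na-\nu}\frac{e^\varpi}{\sqrt{2\pi\varpi}}. \tag{A4}$$

The same argument applies to the derivative. This fixes the Wronskian of $\Phi_\nu$ with the decaying Jost solution at each order in $R^n$. Continuing back to $\omega>0$, the asymptotic coefficients of $\Phi_\nu$ are

$$B^{\rm ref,inc}[\Phi_\nu]=\frac{e^{\mp i\pi/4}}{\sqrt{2\pi\omega}}\,R^\nu\,\mathcal J_\nu(t_\pm). \tag{A5}$$

Write Eq. (A2) as $\phi_H=\Psi\mathbf a$. Let $\mathbf b$ be the row of reflected, or of incident, coefficients of $\Psi$. Then

$$\mathbf b\,\mathbf a=\frac{nR^{n/2}e^{\mp i\pi/4}}{2\lambda\sqrt{2\pi\omega}}\big[\mathcal N_{-\lambda}\mathcal J_\lambda(t_\pm)-\mathcal N_\lambda\mathcal J_{-\lambda}(t_\pm)\big]. \tag{A6}$$

It remains to show that $\mathbf b\,\mathbf a$ is finite at $\epsilon=0$ and converges there to the true $B^{\rm ref,inc}$.

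### 3. Cancellation of poles

Let $g=r_s^{n_0}$. We use only that $R^n=g\mu^{2\epsilon}(1+\mathcal O(\epsilon))$, which covers both Eq. (15) and the case of fixed $R$.

Let $(q_1,q_2)=(\ell,-\ell-n_0)$. Call a matrix *graded* if its $(i,k)$ entry contains $g^a\omega^{2b}$ only when $q_k-n_0a+2b=q_i$. A graded matrix has finitely many terms at each order in $g$, and at each order in $\omega$. It can therefore act on both the near-zone and the far-zone sums.

We build a graded $Z$ by induction on $a+b$. Suppose $\Psi Z$ is finite at all lower orders, and let $Y$ be the coefficient of $g^a\omega^{2b}$ in its $k$th entry. Each Laurent coefficient of $Y$ in $\epsilon$ is $r^q$ times a polynomial in $\ln\mu r$, where $q=q_k-n_0a+2b$.

By Eq. (2), $(\theta-\ell)(\theta+\ell+n)Y$ is a combination of lower orders, so it is finite. The leading pole of $Y$ is thus annihilated by $(\theta-q_1)(\theta-q_2)$. Hence $q=q_i$ for some $i$, and the pole is a constant times $r^{q_i}$. A pure pole times $g^a\omega^{2b}$ in $Z_{ik}$ removes it. Finitely many such steps make $Y$ finite. Every step is forced, so $Z$ is unique.

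Finiteness of $\bar\Psi=\Psi Z$ survives both summations. Indeed, for bounded $a$ the denominators in Eq. (6) vanish only at rational $n$ with bounded denominator. For bounded $b$ they vanish only at rational $n$ with bounded numerator. In both cases a small punctured disc around $\epsilon=0$ is free of poles. The sums converge uniformly on a circle in this disc, and hence inside it by the maximum principle.

The vectors $\bar{\mathbf a}=Z^{-1}\mathbf a$ and $\bar{\mathbf b}=\mathbf bZ$ are Wronskians of $\bar\Psi$ with $\phi_H$ and with the Jost solutions. They are divided by $W[\bar\Psi_2,\bar\Psi_1]$ and by $\pm2i\omega$ respectively. The first divisor is finite and has the nonzero leading term $2\lambda\tilde\mu^{2\epsilon}v_\ell$. By facts 1 and 2, both vectors are finite at each order. So is $\mathbf b\,\mathbf a=\bar{\mathbf b}\,\bar{\mathbf a}$.

### 4. Convergence at integer dimension

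Set $\epsilon=0$ and $\mu=1$. We use the monodromy normal form, whose formal four-dimensional version appears in Ref. [12].

For $|g|,|\omega^2|<c$ with $c$ small, Eq. (2) is nonsingular on the annulus $\frac12<|r|<2$. It has a basis, holomorphic in $(g,\omega^2)$, that reduces to $(r^{q_1},r^{q_2})$ at $g=\omega=0$. The monodromy is the identity at that point, so it has a holomorphic logarithm nearby. The basis therefore has the form

$$\hat\Phi=\Pi(r)\,r^{\Theta}, \tag{A7}$$

with $\Pi$ single valued and $\Theta$ a holomorphic matrix that vanishes at $g=\omega=0$. After a holomorphic change of basis, the Laurent coefficient of $r^{q_i}$ in $\Pi_k$ is $\delta_{ik}$.

Each Taylor coefficient of $\hat\Phi$ solves an inhomogeneous Euler equation, and this normalization fixes its homogeneous part. By induction, the coefficient of $g^a\omega^{2b}$ in $\hat\Phi_k$ is $r^{q_k-n_0a+2b}$ times a polynomial in $\ln r$. Thus $\Theta$ is graded, and $r^{-q_k}\Pi_k$ is a holomorphic function of $(x,y)$ alone. So $\hat\Phi$ is an exact basis wherever $|x|,|y|<c$. This range of $r$ is nonempty when $\omega R$ is small.

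Compute the coefficients $\hat{\mathbf a}$ of $\phi_H$ in this basis from Wronskians at a fixed small $x$. They are holomorphic in $\omega$ for small $|\omega|R$. Compute the asymptotic coefficients $\hat{\mathbf b}$ from Wronskians at a fixed small $y$. They are holomorphic in $g$ for small $|g|\omega^{n_0}$. The exact coefficient $B^{\rm ref,inc}=\hat{\mathbf b}\,\hat{\mathbf a}$ is therefore a product of absolutely convergent series.

Finally, $\bar\Psi|_{\epsilon=0}=\hat\Phi\,C$ as formal series, where $C_{ik}$ is the logarithm-free coefficient of $r^{q_i}$ in $\bar\Psi_k$. The matrix $C$ is graded and invertible. Hence $\bar{\mathbf b}\,\bar{\mathbf a}=(\hat{\mathbf b}C)(C^{-1}\hat{\mathbf a})=\hat{\mathbf b}\,\hat{\mathbf a}$ at every order. With Eqs. (4) and (A6), this proves Theorem 1. ∎

### 5. First order in $G$

Put $h=n/2$. For $a=1$, Eq. (A3) gives

$$\frac{J_1}{J_0}=\sum_{b\ge0}\frac{\Gamma(b-h)\Gamma(b+\nu-h)}{b!\,\Gamma(b+1+\nu)}\Big[\frac{(b-h)(b+\nu-h)}2+\frac{3b(b+\nu)}2+\frac{\nu^2-h^2}4\Big].$$

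The three terms are Gauss sums, and they add up to

$$\frac{J_1}{J_0}=\frac{n+1}{n}\,\frac{\Gamma(1-h)\,\Gamma(n-1)\,\Gamma(\nu+1-h)}{\Gamma(h)\,\Gamma(\nu+h)}. \tag{A8}$$

Eq. (10) is ${\rm Im}(t_+^n\,J_1/J_0)$ at $\nu=\lambda$.

## B. Derivation of the matching formula

The matrix $Z$ was constructed in Sec. A.3. The relation $(1,F_\ell)^T\propto Z\,(1,\bar F_\ell)^T$ expresses $F_\ell$ as $\bar F_\ell$ plus pure poles whose residues are polynomial in $G$, $\omega$ and $\bar F_\ell$ at each order. This is minimal subtraction. By Eq. (16), the renormalized amplitude is

$$S_\ell^{\rm EFT}=e^{i\pi(\lambda+1/2)}\,\frac{\bar b_1^{\rm ref}+\bar b_2^{\rm ref}\,\bar F_\ell}{\bar b_1^{\rm inc}+\bar b_2^{\rm inc}\,\bar F_\ell}, \tag{B1}$$

which is finite at $\epsilon=0$.

By Theorem 1, $S_\ell$ is the same expression with $\bar F_\ell$ replaced by $\bar a_2/\bar a_1$. This ratio is a finite power series in $\omega$, because $\bar a_1|_{\omega=0}\propto(A+B)\,\Gamma(2j+1)/\Gamma(j+1)^2\ne0$.

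The Möbius map (B1) is invertible, since its determinant is proportional to $W[\bar\Psi_2,\bar\Psi_1]$. The two amplitudes therefore agree if and only if $\bar F_\ell=\bar a_2/\bar a_1$ at $\epsilon=0$. By Eq. (A2), $a_2/a_1$ is the $F_\ell$ of Eq. (17), and $\bar{\mathbf a}=Z^{-1}\mathbf a$. This proves Theorem 2. ∎

## C. Explicit Love numbers

### 1. The response through second order

Let $z=1/x$ and $\Delta=z(z-1)$. Eq. (2) becomes

$$(\Delta\phi')'-j(j+1)\,\phi+\kappa^2\,\frac{z^{2+s}}{\Delta}\,\phi=0. \tag{C1}$$

Let $\varphi_+=z^j\,{}_2F_1(-j,-j;-2j;1/z)$, and let $\varphi_-$ be its image under $j\to-j-1$. The Legendre functions of the first and second kind are

$$P=\mathcal A\,(\varphi_++k_0\varphi_-),\qquad 2\mathsf Q=\mathcal A\Lambda\,\varphi_-,\qquad \mathcal A=\frac{\Gamma(2j+1)}{\Gamma(j+1)^2},\qquad k_0=\frac{\Lambda\tan\pi j}{2\pi}. \tag{C2}$$

Note that $(2j+1)\mathcal A^2\Lambda=1$.

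The part of $\phi_H/(A+B)$ that is even in $\kappa$ is $P+\kappa^2\phi_2+\dots$, with $\phi_2\simeq-\frac12\ln^2f$ at the horizon. Since $2\mathsf Q\simeq-\ln f-2H_j$ there, the odd part is $2i\chi\kappa(\mathsf Q+H_jP)+\mathcal O(\kappa^3)$. The odd part thus adds $i\chi\kappa\Lambda/(1+2i\chi\kappa H_j)$ to $\mathcal K$.

For the even part, Eq. (C1) integrates to

$$\Delta\,(P\phi_2'-\phi_2P')=-\ln f-\int_1^z\frac{z^{2+s}P^2-1}{\Delta}\,dz. \tag{C3}$$

Compare constant terms at large $z$. The $\mathcal O(\kappa^2)$ parts of $\Phi_{\pm\lambda}$ contribute the powers $z^{s-k}$ and $z^{s\pm(2j+1)-k}$ with $k=0,1,\dots$. None of these is constant for irrational $n$. The constant on the left is therefore $-1/\Lambda$ times the $\kappa^2$ coefficient in the response of the even part. This gives Eq. (11). The argument also holds for independent generic $j$ and $s$, and for generic $j$ at $s=-1$.

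### 2. Integer $j$

Here $P$ is a polynomial. Split the integrand of Eq. (12) as $(z^{2+s}-1)/\Delta+z^{1+s}(P^2-1)/(z-1)$.

For non-integer $s$, the first term gives $\psi(1)-\psi(-1-s)=-H_{1+s}-\pi\cot\pi s$. The second is a finite sum of powers, for which ${\rm f.p.}\int_1^\infty=-\int_0^1$. Using the standard integral $\int_0^1(1-P^2)\,dz/(1-z)=2H_j$, we find

$$\mathcal T=-\pi\cot\pi s-\mathcal B,\qquad \mathcal B=\int_0^1\frac{1-z^{1+s}}{1-z}\,P^2\,dz. \tag{C4}$$

At positive integer $s$ the same computation gives the constant term $-\mathcal B$.

Now let $n_0\ge3$ divide $\ell$. None of $s$ and $s\pm2j$ is an integer, so $\mathcal T$ is regular. A graded matrix has no $\omega^2$ term, since that would require $n_0$ to divide $2$. The static part of $Z_{21}$ vanishes because $k_0$ is finite. No subtraction is needed, and Eq. (22) follows.

The signs follow from $0<\mathcal B<(1+s)/(2j+1)$. For $n\ge4$ the cotangent is non-negative. For $n=3$ we have $\mathcal B<5/3<\pi/\sqrt3=-\pi\cot(2\pi/3)$.

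### 3. Expansion around five dimensions

Write $s=1+\sigma$ and $2j=\ell+\xi$. Dimensional regularization is the line $\xi=\ell\sigma$ with $\sigma=\epsilon/(1-\epsilon)$. For $\ell=0$, Eq. (C4) gives $\mathcal T=-1/\sigma-3/2+\mathcal O(\sigma)$. From now on $\ell\ge1$.

*Generic $j$.* Let $M(e)={\rm f.p.}\int_1^\infty z^eP^2dz$. Then $\mathcal T(j,1+\sigma)=\mathcal T(j,\sigma-1)+M(\sigma)+M(1+\sigma)$. We evaluate the three terms as $\sigma\to0$.

First, at $s=-1$ the ingoing solution of Eq. (C1) is $(z-1)^{-i\kappa}{}_2F_1(-j-i\kappa,j+1-i\kappa;1-2i\kappa;1-z)$. Its response is

$$\frac{\Gamma(-2j-1)\,\Gamma(j+1-i\kappa)^2}{\Gamma(2j+1)\,\Gamma(-j-i\kappa)^2}.$$

Comparison with Eq. (11) gives $\Lambda\mathcal T(j,-1)=-2\psi'(j+1)k_0-\pi\Lambda\cot2\pi j$.

Second, $(2j+1)P^2=[\Delta(P\,\partial_jP'-P'\,\partial_jP)]'$. Inserting Eq. (C2) gives $(2j+1)\Lambda M(\sigma)=-2k_0/\sigma-\partial_jk_0+\mathcal O(\sigma)$.

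Third, $Y=P^2$ obeys $(\Delta(\Delta Y')')'=j(j+1)(4\Delta Y'+2\Delta'Y)$. Integrating against $z^e$ gives

$$(e+1)\big[(e+1)^2-(2j+1)^2\big]M(e+1)=(2e+1)\big[e(e+1)-2j(j+1)\big]M(e)-e^3M(e-1).$$

Hence $M(1+\sigma)=\frac12(1+\sigma)M(\sigma)+\mathcal O(\sigma)$.

Adding the three terms,

$$\begin{aligned}(2j+1)\Lambda\mathcal T&=-\frac{3k_0}{\sigma}-E+\mathcal O(\sigma),\\ E&=k_0+\tfrac32\partial_jk_0+(2j+1)\big[2\psi'(j+1)k_0+\pi\Lambda\cot2\pi j\big].\end{aligned} \tag{C5}$$

*The point $\sigma=\xi=0$.* Expand $(2j+1)\Lambda\,z^{2+s}P^2/\Delta$ at large $z$ using Eq. (C2). Exactly two terms have exponents near $-1$. They are $3k_0z^{\sigma-1}$ and $\rho\,z^{\sigma+\xi-1}$, where

$$\rho(j)=\sum_{a+a'\le\ell+2}\frac{(-j)_a^2}{a!\,(-2j)_a}\,\frac{(-j)_{a'}^2}{a'!\,(-2j)_{a'}}. \tag{C6}$$

Because $P$ is entire in $j$, terms whose exponents tend to the same integer add up to a function holomorphic in $\xi$. Every other such group has a holomorphic finite-part integral, namely $\int_1^\infty$ or $-\int_0^1$. Therefore

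$$(2j+1)\Lambda\mathcal T=-\frac{\rho}{\sigma+\xi}-\frac{3k_0}{\sigma}+U(\sigma,\xi), \tag{C7}$$

with $U$ holomorphic at the origin. Eq. (C5) shows that $U(0,\xi)=\rho/\xi-E$. On the line $\xi=\ell\sigma$ we obtain

$$(2j+1)\Lambda\mathcal T=\frac{\rho}{(\ell+1)\,\xi}-\frac{3k_0}{\sigma}-E+\mathcal O(\epsilon). \tag{C8}$$

*Even $\ell$.* Here $k_0=\Lambda\xi/4+\mathcal O(\xi^3)$ and $E=(2j+1)\Lambda/\xi+3\Lambda/4+\mathcal O(\xi)$. Sec. C.2 gives $U(0,0)=-(2j+1)\Lambda\mathcal B=-3\Lambda/2$, which fixes $\rho/\xi$. Thus

$$\Lambda\mathcal T=-\frac{3k_0}{(2j+1)\sigma}-\frac{\Lambda(j)}{\ell+1}\Big[\frac1\sigma+\frac{3(\ell+2)}{4(\ell+1)}\Big]+\mathcal O(\epsilon). \tag{C9}$$

This also holds for $\ell=0$, where $k_0\equiv0$.

*Odd $\ell$.* With $\Lambda_0=\Lambda(\ell/2)$,

$$k_0=-\frac{\Lambda_0}{\pi^2\xi}\,e^{\alpha_\ell\xi+\beta_\ell\xi^2+\dots},\qquad \beta_\ell=\frac{\psi'(\frac\ell2+1)-\psi'(\ell+1)-\psi'(\ell+2)}{2}-\frac{\pi^2}{12}.$$

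Regularity of $\rho/\xi-E$ gives $\rho=(\Lambda_0/\pi^2)(3/\xi+\tau_\ell+\rho_\ell\,\xi+\dots)$. This expansion defines the rational number $\rho_\ell$ through the finite sum (C6). For example, that sum gives $32\rho=3/\xi+15-\frac{43}3\xi+\dots$ at $\ell=1$. Eq. (C8) becomes

$$\Lambda\mathcal T=\frac{\Lambda_0\,e^{(\ell+1)\alpha_\ell\sigma}}{\pi^2(\ell+1)(2j+1)}\Big[\frac3{\sigma^2}-\frac{\tau_\ell}{\sigma}+\rho_\ell-\tau_\ell-1+(\ell+1)^2\big(3\beta_\ell+\psi''(\tfrac\ell2+1)\big)\Big]+\mathcal O(\epsilon). \tag{C10}$$

### 4. Renormalized Love numbers

Let $\Omega=(R/r_s)^2$. By Eq. (15), $\ln\Omega=\epsilon\,(2\ln\mu r_s-\frac13)+\mathcal O(\epsilon^2)$. Eq. (17) then reads

$$F_\ell=\frac{\pi^2r_s^{2\ell+2}}{2^{\ell-2}}\,\frac{\Gamma(2-\epsilon)\,\Omega^\ell}{(1-\frac23\epsilon)\,\Gamma(\ell+1-\epsilon)}\,\mathcal K,\qquad \kappa^2=\frac{(\omega r_s)^2\,\Omega}{4(1-\epsilon)^2}. \tag{C11}$$

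For $\ell\ge1$, Eq. (6) gives $u_{11}(\nu)=-3/(8\nu\epsilon)+\mathcal O(1)$. Hence $Z_{11}/Z_{22}=1+3(\omega r_s)^2/[4(\ell+1)\epsilon]+\mathcal O(\omega^4)$. Grading gives $Z_{12}=\mathcal O(\omega^{2\ell+2})$, and $Z_{21}$ contributes only poles. Writing $[\,\cdot\,]_0$ for the $\epsilon^0$ coefficient,

$$\bar c_{\ell,0}=[c_{\ell,0}]_0,\qquad \bar c_{\ell,1}=[c_{\ell,1}]_0,\qquad \bar c_{\ell,2}=\Big[c_{\ell,2}+\frac{3r_s^2}{4(\ell+1)\epsilon}\,c_{\ell,0}\Big]_0. \tag{C12}$$

These relations also hold for $\ell=0$, because $F_0=\mathcal O(\omega)$.

For even $\ell$, the last term of Eq. (C12) cancels the $k_0$ term of Eq. (C9). Using $\Lambda(j)=\Lambda(\ell/2)(1+\alpha_\ell\xi+\dots)$ gives Eq. (19).

For odd $\ell$, the $\mathcal O(\epsilon^2)$ part of $\ln\Omega$ cancels between the two terms. Eq. (C10) then gives Eq. (20) with

$$\begin{aligned}Q_\ell={}&\rho_\ell+3(\ell+1)\beta_\ell-2\tau_\ell-1+\Big(\frac3{\ell+1}-\tau_\ell\Big)\Big(H_{\ell+1}-\frac43\Big)\\&-\frac3{2\ell}\Big[\Big(H_\ell-\frac43\Big)^2+\sum_{k=1}^\ell\frac1{k^2}-\frac{14}9\Big].\end{aligned} \tag{C13}$$

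For $\ell=1$ one has $\beta_1=-7/8$ and $Q_1=-313/6$.

## D. Comparison with known results

*One loop in $D=5$.* Eq. (10) gives $\delta_\ell^{(1)}=3\pi(\omega r_s)^2/[8(\ell+1)]$. Eqs. (19) and (20) give

$$\bar c_{0,2}=-\pi^2r_s^4\Big(2\ln\mu r_s+\frac{11}6\Big),\qquad \bar c_{1,0}=-\frac{\pi^2r_s^4}{16}\Big(2\ln\mu r_s+\frac56-\ln16\Big).$$

All three agree with Ref. [1], where they come from Feynman diagrams. The poles agree if the regulator of that paper is read as $D=5-2\epsilon_5$.

*Two loops in $D=5$.* At $\mu=e^{\gamma_E}\omega/2$, Eqs. (A8) and (B1) give the tidal phase

$$\delta_1\supset\frac{\omega^4}{64\pi}\Big[\Big(1+\frac98\,\omega^2r_s^2\Big)\bar c_{1,0}+\omega^2\,\bar c_{1,2}\Big].$$

With Eq. (21) and its $\chi$-dependent shift, this reproduces the $\ln^2\omega$, $\ln\omega$, $\zeta(3)$ and $AB/(A+B)^2$ terms of the $\mathcal O(\omega^6)$ phase shift obtained in Ref. [1] from the Nekrasov–Shatashvili function. This comparison does not test the rational constant in $\bar c_{1,2}$.

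*Absorption in $D=5$.* We find $1-\eta_0=\pi\chi(\omega r_s)^3/4$ and $1-\eta_1=\pi^3\chi(\omega r_s)^5/1024$ at leading order. Ref. [1] prints these with the opposite sign, and its dissipative coefficient is twice ours. Our values give $\eta_\ell<1$ for a black hole. They also make $\bar c_{0,1}=2\pi^2r_s^3$ equal to the horizon area, in line with Ref. [20].

*Two and four loops in $D=4$.* Eq. (17) involves only the near zone, so it can also be evaluated at $n_0=1$, with $s=2+\sigma$. For $\ell=0$, Eq. (C4) gives $\mathcal T=-1/\sigma-11/6$. For $\ell=1$, the analogue of Eq. (C7) has $\rho=\frac14(1-\frac{79}{60}\xi+\dots)$ and $\mathcal B=19/30$. The results are

$$\bar c_{0,2}=-4\pi r_s^3\Big(\ln2\mu r_s+\frac{19}{12}\Big),\qquad \bar c_{1,2}=-\frac{\pi r_s^5}{6}\Big(2\ln2\mu r_s-\frac{19}{30}\Big).$$

These are the finite parts of the $G^3$ and $G^5$ entries in Table I of Ref. [8], where $C_{\ell,2}=-c_{\ell,2}$ and $\bar\mu\,e^{\gamma_E}=2\mu$.
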